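\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{statement}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Torus}{\mathbb{T}^\infty}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Flatness and local classification of the KdV Poisson pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local geometry of the pencil generated by the Gardner and Magri brackets of the periodic Korteweg--de Vries equation. On the space of distributions with bounded Fourier coefficients, the pencil is flat on an open dense set: both brackets become constant in coordinates built from the Hill discriminant and the Abel map. On the space of potentials with Fourier coefficients $O(n^{-k})$, a generic germ has exactly $k$ invariants, namely the first $k$ conservation laws of KdV.

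At all other points, and at every point of a Sobolev space or of $C^\infty$, two germs are isomorphic if and only if their Hill operators are isospectral. On the latter spaces, therefore, any two transformations preserving both brackets commute.
\end{abstract}
\centerline{MSC: 37K10, 53D17, 34L40}

\section{Introduction}
A \textit{Poisson pencil} is a two-dimensional linear space of Poisson brackets. The notion goes back to F.~Magri \cite{Magri} and to I.~Gelfand and I.~Dorfman \cite{GD}. Its original example is the pair of operators
\begin{equation}\label{pair}
\QQ=\partial,\qquad \PP=-\tfrac14\partial^3+u\partial+\tfrac12u',
\end{equation}
which gives the Korteweg--de Vries equation its two Hamiltonian forms:
$$
u_t=-u'''+6uu'=\QQ\,\nabla\!\int\left(\tfrac12u'^2+u^3\right)=\PP\,\nabla\!\int 2u^2 .
$$
We consider this pair on periodic potentials $u$ and call its span the \textit{KdV pencil}.

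The first local question about a pencil is whether it is \textit{flat}, that is, whether both brackets have constant coefficients in one chart. In finite dimension much is known. I.~Gelfand and I.~Zakharevich \cite{GZ91} reduced the question for generic odd-dimensional pencils to the geometry of webs; the smooth case is due to F.-J.~Turiel \cite{Tur99}. A.~Izosimov \cite{Iz13} gave an explicit curvature form in dimension three, and effective criteria in all odd dimensions followed \cite{Iz16,Tur15}. The pencils of the Toda lattice and of the argument translation method on semisimple Lie algebras are generically flat \cite{GZ00,Zakh}.

This theory grew out of KdV. Gelfand and Zakharevich \cite{GZ89,GZ94} studied the operators (\ref{pair}) at a fixed potential and found that they behave like a pencil on an odd-dimensional space, with one infinite Kronecker block. The nonlinear theory, however, was developed only in finite dimension. The obstacle is named in \cite[Section 4]{GZ00}: unlike finite Kronecker blocks, infinite ones have invariants, called there \textit{fuzzy eigenvalues}. For real-analytic potentials, the same authors indicate that these invariants separate the levels of the Casimir functions.

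Each bracket on its own is well understood. Birkhoff coordinates exist for $\QQ$ \cite{KP,KMT} and, separately, for $\PP$ \cite{KMak}. The Dirichlet data are canonical for $\QQ$ \cite{FM}, but in these variables the coefficients of $\PP$ are not constant, cf.\ \cite{VN}. To our knowledge, neither a simultaneous constant form nor a local classification has been obtained for the periodic KdV pencil on any phase space.

We solve both problems. The answer depends on the regularity of the potentials. On the space of pseudomeasures, that is, of distributions with bounded Fourier coefficients, the KdV pencil is generically flat (Theorem \ref{flatThm}). Each additional derivative creates exactly one local invariant, and this invariant is the next conservation law of KdV (Theorem \ref{classThm}). At non-generic points, and everywhere on the Sobolev spaces and on $C^\infty$, the germ of the pencil determines the whole spectrum of the Hill operator and nothing more (Theorem \ref{rigThm}). Together, these results classify the germs at all points of all these spaces.

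Two ideas are borrowed. The use of a family of Casimir functions as flat coordinates comes from the finite-dimensional criterion of \cite{GZ00}. Our treatment of periods follows the theory of normalized differentials of \cite{MT,KP}.

\section{Basics of Hill's equation}
Potentials are real $1$-periodic distributions. Gradients are taken with respect to the pairing $\langle f,g\rangle=\int_0^1fg$. A dot denotes the derivative in the spectral parameter $\mu$. We write $\hh^s$ and $\ell^\infty_s$ for the spaces of sequences $(z_n)_{n\ge1}$ such that $(n^sz_n)$ lies in $\ell^2$ and $\ell^\infty$ respectively. Let $H^k$ be the Sobolev spaces, with $H^\infty=C^\infty$, and let
$$
M_s=\{u\mid \sup\nolimits_n(1+|n|)^s|\hat u(n)|<\infty\}.
$$
Then $H^k\subset M_k\subset H^{k-1}$, and $M_0$ is the space of pseudomeasures.

\begin{definition}
A \textit{phase space} is one of the spaces $M_k$, $k=0,1,2,\dots$, or $H^k$, $k=-1,0,1,\dots,\infty$.
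\end{definition}

We recall standard facts on the equation $-y''+uy=\mu y$ with $u\in H^{-1}$, see \cite{Kor,KMT}. The trace $\Delta_u(\mu)$ of its monodromy is called the \textit{discriminant}. It is entire in $\mu$ and in the complexified variable $u$. Moreover, $\Delta_{u+t}(\mu)=\Delta_u(\mu-t)$, and $\Delta_u(\mu)-2\cos\sqrt\mu\to0$ as $\mu\to+\infty$. The zeros of $\Delta_u^2-4$ are
$$
\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\dots,\qquad \lambda_n^\pm=\nu_n+o(n),\qquad \nu_n=\pi^2n^2 .
$$
On the \textit{gap} $G_n=[\lambda_n^-,\lambda_n^+]$ we have $(-1)^n\Delta_u\ge2$. Its length is denoted by $\gamma_n$, and the gap is \textit{closed} if $\gamma_n=0$. The monodromy equals $\pm\mathrm{Id}$ exactly at the closed gaps, and $\ddot\Delta_u\ne0$ there. Potentials with the same discriminant are called \textit{isospectral}.

Let $C_n$ be a contour around $G_n$ enclosing no other zeros of $\Delta_u^2-4$. Any entire function $\Delta$ close to $\Delta_u$ can be written near $C_n$ as $2\cos p$ with $p$ single-valued. Put
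\begin{equation}\label{periods}
m_n(g)=\frac1{\pi i}\oint_{C_n}\frac{g\,\dd\mu}{\sqrt{4-\Delta^2}},\qquad
I_n=-m_n(\mu\dot\Delta)=-\frac1{\pi i}\oint_{C_n}p\,\dd\mu ,
\end{equation}
where $\sqrt{4-\Delta^2}=2\sin p$. Then
$$
m_n(\dot\Delta)=0,\qquad \dd I_n=m_n(\dd\Delta).
$$
For $\Delta=\Delta_u$ the sign of the root is fixed so that $(-1)^nm_n$ is a positive measure on $G_n$. This measure is $\frac2\pi(\Delta^2-4)^{-1/2}\dd\mu$ if the gap is open, and a point mass if it is closed. Thus $I_n=\frac2\pi\int_{G_n}\operatorname{arccosh}|\Delta/2|\,\dd\mu$ is the usual action variable.

\begin{known}[\cite{KP,KMT}; {\cite[Theorems 1.3, 1.4]{KST}; \cite[Theorem 1.4]{KM}}]
There is a real-analytic diffeomorphism $\Phi=(c,z)\colon H^{-1}\to\R\times\hh^{-1/2}$, where $c=\int u$ and $z_n\in\Complex$, with the following properties.
\begin{enumerate}
\item[(a)] $|z_n|^2=2I_n$, and $8\pi nI_n/\gamma_n^2\to1$ along the open gaps.
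\item[(b)] The field $R_n=\partial\nabla I_n$ generates the rotation $z_n\mapsto e^{it}z_n$. The orbits of the resulting action of the torus $\Torus$ are the isospectral sets.
\item[(c)] For integer $k\ge0$, $\Phi$ restricts to an analytic diffeomorphism $H^k\to\R\times\hh^{k+1/2}$. Its differential at zero is $\Phi_0(u)=(c,\hat u(n)/\sqrt{\pi n})$, and $\Phi-\Phi_0$ is an analytic map $H^k\to\hh^{k+3/2}$.
\item[(d)] For $-1/2<s\le0$, $\Phi$ restricts to an analytic bijection $M_s\to\R\times\ell^\infty_{s+1/2}$.
\end{enumerate}
\end{known}

We need the inverse map to be analytic on the spaces $M_k$ as well.

\begin{statement}\label{birk}
For every integer $k\ge0$, the map $\Phi\colon M_k\to\R\times\ell^\infty_{k+1/2}$ is an analytic diffeomorphism.
\end{statement}
\begin{proof}
Let $N=\Phi-\Phi_0$. For $k\ge1$ we use the inclusions $M_k\subset H^{k-1}$ and $\hh^{k+1/2}\subset\ell^\infty_{k+1/2}\subset\hh^{k-1/2}$. By (c), both $\Phi=\Phi_0+N$ and $\Phi^{-1}=\Phi_0^{-1}-\Phi_0^{-1}N\Phi^{-1}$ are analytic between the required spaces.

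Let $k=0$. By (d), it is enough to show that $\dd_u\Phi$ is invertible. It is injective, so it is enough to show that $\dd_uN$ is compact. Let $N_m$ be the $m$-linear Taylor coefficient of $N$ at zero, and let $N_{m,n}$ be its $n$th component, extended complex-multilinearly. For $X\in M_0$, let $X^\zeta$ have the Fourier coefficients $(1+|j|)^{-\zeta}\hat X(j)$.

If $X_1,\dots,X_m$ lie in the unit ball of $M_0$, then $N_{m,n}(X_1^\zeta,\dots,X_m^\zeta)$ is bounded and holomorphic in the strip $-\frac14\le\operatorname{Re}\zeta\le\frac34$. It is $O(n^{-1/4})$ on the left edge, by (d) with $s=-\frac14$. It is $O(n^{-3/2})$ on the right edge, by (c) with $k=0$. The three lines theorem gives $O(n^{-9/16})$ at $\zeta=0$. So $N_m$ is bounded on $M_0$ with values in $\ell^\infty_{9/16}$, which embeds compactly in $\ell^\infty_{1/2}$. Hence $\dd_uN$ is compact for small $u$. Its class modulo compact operators is analytic in $u\in M_0$, so this class vanishes for all $u$.
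\end{proof}

\begin{definition}
A potential $u$ is \textit{generic} in $M_k$ if $\inf_n n^k\gamma_n(u)>0$.
\end{definition}
By (a), this means that $\inf_n n^{k+1/2}|z_n|>0$. By Proposition \ref{birk}, generic potentials form an open dense subset of $M_k$.

\section{The KdV pencil}
Put $\PP_\mu=\PP-\mu\QQ$. We first define these operators for all $u\in H^{-1}$.

For real $\lambda$, the Miura map $r\mapsto\lambda+r'+r^2$ is an analytic diffeomorphism of $\{r\in L^2\mid\int r>0\}$ onto $\{u\in H^{-1}\mid\lambda_0(u)>\lambda\}$, cf.\ \cite{KT}. Here $r$ is the logarithmic derivative of the growing Floquet solution. The differential $\partial+2r\colon L^2\to H^{-1}$ is invertible, and so is $\partial-2r\colon H^1\to L^2$. For $f\in H^1$ such that $f'-2rf\in H^1$, we set
\begin{equation}\label{miura}
\PP_\lambda f=-\tfrac14(\partial+2r)\,\partial\,(\partial-2r)f,\qquad \PP_\mu f=\PP_\lambda f+(\lambda-\mu)f' .
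\end{equation}
For smooth data this agrees with (\ref{pair}). The definition does not depend on $\lambda<\lambda_0(u)$. Indeed, the functions $r$ for two values of $\lambda$ differ by an element of $H^1$, so the domains agree. The operators then agree by approximation of $r$ and $f'-2rf$ by smooth functions.

Let $E$ be a phase space and $u\in E$. Denote by $D_u\subset H^1\subset E^*$ the set of all $f$ as above with $\PP_\mu f\in E$. Choose $m\ge0$ with $H^m\subset E\subset H^{m-1}$ (for $E=C^\infty$, argue with every $m$). Then $r\in H^m$, and bootstrapping in (\ref{miura}) gives $D_u\subset H^{m+1}$. So $f'\in E$ for $f\in D_u$, and $D_u$ does not depend on $\mu$. It is the maximal common domain of the operators of the pencil.

\begin{definition}
A continuous linear automorphism $A$ of $E$ is an \textit{isomorphism of the tangent pencils} at $u$ and $v$ if $A^*D_v=D_u$ and $A\,\PP_\mu(u)A^*=\PP_\mu(v)$ for all $\mu$. An \textit{isomorphism} between open subsets of $E$ is a $C^1$ diffeomorphism whose differential has this property at every point. The pencil is \textit{flat} near $u$ if there is a chart around $u$ in which the domain and the operators $\PP_\mu$ do not depend on the point.
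\end{definition}
On $C^\infty$, the class $C^1$ is understood in the sense of continuous directional derivatives.

\begin{statement}\label{kernel}
For every $\mu\in\Complex$ we have $\PP_\mu\nabla\Delta(\mu)=0$. If $\mu$ is not a closed gap, then $\operatorname{Ker}\PP_\mu$ is one-dimensional and spanned by $\nabla\Delta(\mu)$. If $\mu$ is a closed gap, then this kernel is three-dimensional, and $\nabla\Delta$ has a simple zero at $\mu$. The entire function $\nabla\Delta\colon\Complex\to H^1\otimes\Complex$ has order at most $1/2$.
\end{statement}
\begin{proof}
In the variables $(y,y'-ry)$, Hill's equation is the first order system with the matrix
$$
U=\begin{pmatrix}r&1\\ \lambda-\mu&-r\end{pmatrix}.
$$
For a traceless matrix $F=\left(\begin{smallmatrix}a&f\\ b&-a\end{smallmatrix}\right)$, the equation $F'=[U,F]$ reads
$$
f'=2rf-2a,\qquad a'=b-(\lambda-\mu)f,\qquad b'=2(\lambda-\mu)a-2rb.
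$$
Eliminating $a$ and $b$ gives $\PP_\mu f=0$. So $\operatorname{Ker}\PP_\mu$ is isomorphic to the centralizer of the monodromy in $\mathfrak{sl}_2$.

The monodromy $W(x)$ based at $x$ satisfies $W'=[U,W]$. Therefore
$$
\delta\Delta=\int(W_{11}-W_{22})\,\delta r=\langle W_{12},(\partial+2r)\delta r\rangle,
$$
that is, $\nabla\Delta=W_{12}$. This is the element of the kernel which corresponds to the traceless part of $W$. Its zero at a closed gap is simple because $\langle\nabla\Delta,1\rangle=-\dot\Delta$. The bound on the order follows from Gronwall's inequality.
\end{proof}

For $\lambda<\lambda_0(u)$, let $S_\lambda=\operatorname{Ker}\dd\Delta(\lambda)\subset H^{-1}$. Since $\Delta(\lambda)=2\cosh\int r$, this hyperplane is given by $\int\delta r=0$. By (\ref{miura}), it is the image of $\PP_\lambda$. It carries the form defined by $\omega_\lambda(\PP_\lambda f,Y)=\langle f,Y\rangle$, and in the coordinate $r$ this form is bounded and constant:
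\begin{equation}\label{kks}
\omega_\lambda(X,Y)=4\int(\partial^{-1}\delta_Xr)\,\delta_Yr .
\end{equation}

\begin{statement}\label{dirac}
The tangent pencil at $u\in E$ is determined by the pairs $(S_\lambda\cap E,\omega_\lambda)$ for any two values $\lambda<\lambda_0(u)$.
\end{statement}
\begin{proof}
The image of $\PP_\lambda\colon D_u\to E$ is $S_\lambda\cap E$, and its kernel is the annihilator of this hyperplane. So its graph consists of the pairs $(\xi,X)\in E^*\times(S_\lambda\cap E)$ such that $\xi=\omega_\lambda(X,\cdot)$ on $S_\lambda\cap E$. Two members of the pencil determine all the others.
\end{proof}

\begin{statement}\label{torus}
Every element of $\Torus$ acts on every phase space as an isomorphism of the KdV pencil.
\end{statement}
\begin{proof}
Let $\lambda<\lambda_0$ lie outside $C_n$. By Proposition \ref{kernel}, $\PP_\lambda\nabla\Delta(\mu)=(\mu-\lambda)\partial\nabla\Delta(\mu)$. Hence $R_n=\PP_\lambda\,m_n(\nabla\Delta/(\mu-\lambda))$, and
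\begin{equation}\label{ham}
\omega_\lambda(R_n,Y)=m_n\!\left(\frac{\dd\Delta(Y)}{\mu-\lambda}\right),\qquad Y\in S_\lambda .
\end{equation}
The right-hand side is the differential of $-\frac1{\pi i}\oint_{C_n}p\,\dd\mu/(\mu-\lambda)$. The form (\ref{kks}) is closed, so the flow of $R_n$ preserves it. Finite products of these flows approximate any element of $\Torus$ pointwise on $H^{-1}$, and their differentials converge strongly. So $\Torus$ preserves $S_\lambda$ and $\omega_\lambda$. It acts on $E$ by diffeomorphisms, by (c) and Proposition \ref{birk}. It remains to apply Proposition \ref{dirac}.
\end{proof}

\section{Flatness on the space of pseudomeasures}
Let
$$
\chi(\mu)=\frac{\sin\sqrt\mu}{\sqrt\mu},\qquad \psi_j(\mu)=\frac{\pi j\,\chi(\mu)}{\mu-\nu_j},\qquad q_j(u)=2\pi j\left((-1)^j\Delta_u(\nu_j)-2\right).
$$
Near a generic potential we construct angle variables $\theta_n$, which differ from $\arg z_n$ by functions of $c$ and $I$ (Proposition \ref{angles}). Put
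\begin{equation}\label{abel}
\varphi_j=\sum_n\theta_n\,m_n(\psi_j).
\end{equation}
This is the Abel map of the spectral curve, written in the basis of differentials $\psi_j\,\dd\mu/\sqrt{4-\Delta^2}$. The point is that the numerators $\psi_j$ do not depend on the curve.

\begin{theorem}\label{flatThm}
The KdV pencil on $M_0$ is flat near every generic potential. More precisely, $(c,q,\varphi)$ is a real-analytic chart with values in $\R\times\ell^\infty_1\times\ell^\infty$, and in this chart
\begin{equation}\label{normal}
\QQ=\sum_{j\ge1}\frac{\partial}{\partial q_j}\wedge\frac{\partial}{\partial\varphi_j},\qquad
\PP=\sum_{j\ge1}\left(\pi^2j^2\frac{\partial}{\partial q_j}+\pi j\frac{\partial}{\partial c}\right)\wedge\frac{\partial}{\partial\varphi_j}.
\end{equation}
The domain consists of the covectors $\xi_0\,\dd c+\sum(\xi_j\,\dd q_j+\eta_j\,\dd\varphi_j)$ with $\nu_j\xi_j+\pi j\xi_0=O(1)$ and $\eta_j=O(j^{-3})$.
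\end{theorem}
Here $(X\wedge Y)\xi=\xi(X)Y-\xi(Y)X$. The proof is given in Section \ref{proof1}.

\begin{remark}
We shall see that $\Delta=2\cos\sqrt\mu+c\chi+\sum q_j\psi_j$. So (\ref{normal}) says that the $\varphi_j$ commute, the values of $\Delta$ commute, and
$$
\{\Delta(\mu),\varphi_j\}_{\PP_\lambda}=(\mu-\lambda)\psi_j(\mu).
$$
This is a Kronecker block in which polynomials in $\mu$ are replaced by entire functions.
\end{remark}

\begin{example}
For the Dirac comb $u=a\sum_m\delta(x-m)$ with $a\ne0$, we have $\Delta=2\cos\sqrt\mu+a\chi$. All gaps are open, and $\gamma_n\to2|a|$. So this potential is generic in $M_0$. Its coordinates are $c=a$, $q=0$.
\end{example}

\section{Local invariants and conservation laws}
For $u\in M_k$, the first $k$ conservation laws of KdV are defined by the expansion
\begin{equation}\label{integrals}
\operatorname{arccosh}\tfrac12\Delta_u(-\kappa^2)=\kappa+\sum_{j<k}(-1)^jH_j(u)\,\kappa^{-2j-1}+O(\kappa^{-2k-1}),\qquad\kappa\to+\infty .
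\end{equation}
These are the classical integrals
$$
H_0=\tfrac12\int u,\qquad H_1=\tfrac18\int u^2,\qquad H_2=\tfrac1{32}\int(u'^2+2u^3),\qquad\dots
$$

\begin{theorem}\label{classThm}
Let $u$ and $v$ be generic in $M_k$, $k\ge0$. The following conditions are equivalent.
\begin{enumerate}
\item The germs of the KdV pencil at $u$ and $v$ are isomorphic.
\item The tangent pencils at $u$ and $v$ are isomorphic.
\item $H_j(u)=H_j(v)$ for $0\le j<k$.
\end{enumerate}
If they hold, the isomorphism of germs can be chosen real-analytic.
\end{theorem}
The proof is given in Section \ref{proof2}.

\begin{remark}
For $j\ge1$, the quadratic part of $H_j$ is proportional to $\sum n^{2j-2}|\hat u(n)|^2$. So $H_0,\dots,H_{k-1}$ are independent at some point and, by analyticity, on an open dense set. Thus generic germs depend on exactly $k$ parameters.
\end{remark}

\begin{remark}
In odd finite dimension, generic tangent pencils are all isomorphic, and germs are distinguished by differential invariants such as the curvature form of \cite{Iz13}. For KdV on $M_k$ the situation is reversed. A generic germ has no invariants beyond those of its tangent pencil.
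\end{remark}

\section{Rigidity and symmetries}
\begin{theorem}\label{rigThm}
Let $u$ be a non-generic point of $E=M_k$, $k\ge0$, or an arbitrary point of $E=H^k$, $-1\le k\le\infty$. Let $v\in E$. The germs of the KdV pencil at $u$ and $v$ are isomorphic if and only if $u$ and $v$ are isospectral.
\end{theorem}
The proof is given in Section \ref{proof3}. Since genericity depends only on the spectrum, Theorems \ref{classThm} and \ref{rigThm} cover all pairs of points.

\begin{corollary}
The KdV pencil on a phase space $E$ is flat near $u$ if and only if $E=M_0$ and $u$ is generic.
\end{corollary}
\begin{proof}
If the pencil is flat, then its germs at $u$ and $u+t$ are isomorphic for small $t$. For $t\ne0$ these potentials have different spectra and different values of $H_0$. By Theorems \ref{classThm} and \ref{rigThm}, this leaves only the case covered by Theorem \ref{flatThm}.
\end{proof}

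\begin{corollary}
Let $-1\le k\le\infty$. A $C^1$ diffeomorphism of $H^k$ preserving both brackets acts on every isospectral torus by a translation. In particular, the group of such diffeomorphisms is abelian, and every continuous flow in this group has almost periodic trajectories.
\end{corollary}
\begin{proof}
By Theorem \ref{rigThm}, the diffeomorphism preserves $\Delta$. Hence it preserves $I_n$ and $R_n=\QQ\nabla I_n$. So it commutes with $\Torus$ and maps every orbit of $\Torus$ to itself.
\end{proof}

\begin{remark}
No locality assumption is made here. The finite-dimensional analogue is false, since a constant pencil has a transitive group of symmetries, which also contains the rescalings of actions and angles by reciprocal factors.
\end{remark}

\section{Proof of Theorem \ref{flatThm}}\label{proof1}
We first show that the discriminants fill an open subset of an affine space. Then we compute $\omega_\lambda$ in terms of $\Delta$ and $\varphi$.

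Let $d(\mu)$ be the distance from $\mu$ to $\{\nu_n\}_{n\ge0}$, and let $\Omega_R=\{d\ge R\}$, where $R\ge1$. Separating the nearest terms, we get
\begin{equation}\label{sigma}
\sigma(\mu):=\sum_{n\in\mathbb Z}\frac1{|\mu-\nu_n|}\le C\left(\frac1{d(\mu)}+\frac{\log(2+|\mu|)}{|\mu|^{1/2}}\right),\qquad\mu\in\Omega_1 .
\end{equation}
Let $B$ be the Banach space of the entire functions
$$
b=b_0\chi+\sum_jq_j\psi_j,\qquad (b_0,q)\in\R\times\ell^\infty_1 .
$$
The coefficients are recovered as $b_0=\lim_{\mu\to-\infty}b/\chi$ and $q_j=e_j(b):=2\pi j(-1)^jb(\nu_j)$.

A real entire function $b$ belongs to $B$ if and only if $b/\chi$ is bounded on some $\Omega_R$, and the supremum is an equivalent norm. In one direction this is (\ref{sigma}). In the other, the residues of $b/\chi$ are bounded by Cauchy's estimate, and Liouville's theorem applies once the principal parts are subtracted.

Let $B_k\subset B$ consist of the entire functions $b$ with $\mu^kb\in B$. For $g\in B_1$ we have $g=\sum e_j(g)\psi_j$ and $e_j(g)=O(j^{-3})$. If $b\in B$ and $b(\lambda)=0$ for a real $\lambda$, then $b/(\mu-\lambda)\in B_1$. Finally, put $\Aff=2\cos\sqrt\mu+B$.

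\begin{statement}\label{disc}
The map $u\mapsto\Delta_u$ is an analytic map $M_0\to\Aff$, and
$$
\Delta_u=2\cos\sqrt\mu+c(u)\chi+\sum_jq_j(u)\psi_j.
$$
\end{statement}
\begin{proof}
Let $u$ be a complex trigonometric polynomial, $\mu\in\Omega_1$, and $\eps=\pm1$. Hill's determinant formula \cite{MW} states that
$$
\frac{\Delta_u(\mu)-2\eps}{2\cos\sqrt\mu-2\eps}=\det(1+K),\qquad K_{ij}=\frac{\hat u((i-j)/2)}{(\nu_i-\mu)^{1/2}(\nu_j-\mu)^{1/2}},
$$
where $i,j\in\mathbb Z$ and $(-1)^i=(-1)^j=\eps$. We have $\operatorname{tr}K=c\chi/(2\cos\sqrt\mu-2\eps)$. Both $|\operatorname{tr}K|$ and the Hilbert--Schmidt norm of $K$ are at most $\|u\|_{M_0}\sigma$. Writing $\det(1+K)=e^{\operatorname{tr}K}\det_2(1+K)$ and using the standard bound for $\det_2$ \cite{Simon}, we get $\det(1+K)=1+\operatorname{tr}K+O(\sigma^2)$. Therefore
$$
|\Delta_u-2\cos\sqrt\mu-c\chi|\le C\,|\cos\sqrt\mu-\eps|\,\sigma^2,
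$$
where $C$ depends only on a bound for $\|u\|_{M_0}$. Partial Fourier sums converge in $H^{-1}$, so this estimate holds for all complex $u\in M_0$.

Choose $\eps$ nearest to $\cos\sqrt\mu$. Then
$$
|\cos\sqrt\mu-\eps|\le|\sin\sqrt\mu|\,\min(1,|\sin\sqrt\mu|)\le C|\chi|\min(|\mu|^{1/2},d).
$$
Together with (\ref{sigma}), this gives
$$
\left|\frac{\Delta_u-2\cos\sqrt\mu}{\chi}-c\right|\le C\left(\frac1d+\frac{\log^2(2+|\mu|)}{|\mu|^{1/2}}\right).
$$
So $\Delta_u\in\Aff$ and $b_0=c$. The map is bounded on complex balls and its coordinates are analytic. Hence it is analytic.
\end{proof}

Now let $\Delta$ range over a ball $\mathcal K$ in the complexification of $\Aff$. For bounded $y$ we have
$$
(-1)^n\chi(\nu_n+y)=\frac{y}{2\nu_n}\left(1+O(n^{-2})\right).
$$
Consequently, uniformly on $\mathcal K$,
\begin{equation}\label{parabola}
4\nu_n\left((-1)^n\Delta(\nu_n+y)-2\right)=-y^2+2b_0y+2\pi nq_n+o(1).
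\end{equation}
Choose $R$ large, and then $N$ large. For $n\ge N$ take $C_n=\{|\mu-\nu_n|=R\}$. On this circle $4-\Delta^2=\nu_n^{-1}y^2h$ with $|h-1|\le\frac12$. So, for $n\ge N$, formulas (\ref{periods}) define $m_n$ and $I_n$ on the whole of $\mathcal K$, with $\sqrt{4-\Delta^2}=(-1)^ny\sqrt h/\pi n$. Uniformly on $\mathcal K$,
\begin{equation}\label{mest}
|m_n(g)|\le Cn\max_{C_n}|g|,\qquad m_n(1)=2\pi n(-1)^n(1+o(1)),\qquad I_n=O(1/n).
\end{equation}
The second formula holds because the integral of $(y^2-2b_0y-2\pi nq_n)^{-1/2}$ over $|y|=R$ equals $2\pi i$. The third follows from $I_n=-m_n((\mu-\nu_n)\dot\Delta)$, since $\dot\Delta=O(n^{-2})$ on $C_n$.

If $u\in M_0$ and $\Delta_u\in\mathcal K$, then by Rouch\'e's theorem $C_n$ encloses $G_n$ for all large $n$. In particular, $\lambda_n^\pm=\nu_n+O(1)$. For the finitely many remaining $n$ we fix contours around $G_n$. Then all $m_n$ and $I_n$ are defined on one complex neighbourhood of $\Delta_u$.

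\begin{statement}\label{actions}
Let $u\in M_0$. On a complex neighbourhood of $\Delta_u$ in $\Aff$ the following holds.
\begin{enumerate}
\item The matrix $T_{nj}(\Delta)=m_n(\psi_j)$ is a holomorphic family of invertible operators, both on $\ell^1$ and on $\ell^\infty_1$.
\item The map $\II=(b_0,I)$ is biholomorphic onto an open subset of the complexification of $\R\times\ell^\infty_1$.
\end{enumerate}
\end{statement}
\begin{proof}
On $C_n$ we have $\psi_n=(-1)^n(2\pi n)^{-1}(1+O(n^{-2}))$, and $|\psi_j|\le Cjn^{-2}|n^2-j^2|^{-1}$ for $j\ne n$. By (\ref{mest}),
$$
T_{nn}\to1,\qquad |T_{nj}|\le\frac{Cj}{n\,|n^2-j^2|}\quad(j\ne n).
$$
It follows that
$$
\sum_{n\ne j}|T_{nj}|\le\frac{C\log2j}{j},\qquad \sum_{j\ne n}\frac nj\,|T_{nj}|\le\frac{C\log 2n}{n}.
$$
So on both spaces $T$ is uniformly bounded, hence holomorphic, and $T-\mathrm{Id}$ is compact. It remains to check that $T(\Delta_u)$ is injective.

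Let $Tx=0$, where $x$ is real and belongs to one of the two spaces. In either case $x\in\ell^2$. The real entire function $g=\sum x_j\psi_j$ satisfies $m_n(g)=0$ for all $n$. Since $(-1)^nm_n$ is a positive measure, $g$ has a zero $\xi_n\in G_n$. Let $\Pi=\prod_n(\xi_n-\mu)/\nu_n$. On the circles $|\mu|=\pi^2(l+\frac12)^2$, as $l\to\infty$, we have
$$
\Pi/\chi=1+O(\sigma)\to1,\qquad |g/\chi|\le C\sum_j\frac{|x_j|}{|j-l-\frac12|}\to0 .
$$
So the entire function $g/\Pi$ vanishes, and $x=0$. This proves the first statement.

By (\ref{mest}), the map $\II$ is bounded, hence holomorphic. Its differential is
$$
(b_0,q)\mapsto\big(b_0,\ b_0\,(m_n(\chi))_n+Tq\big),
$$
which is invertible.
\end{proof}
Both $T$ and $\II$ are real on $\Aff$. By Proposition \ref{disc}, $\Delta_w=\II^{-1}(c(w),I(w))$ for all $w\in M_0$ close to $u$.

The next two propositions are stated for all $k$, since they will be used again in Section \ref{proof2}. We take $\lambda<0$ below the spectra of all potentials in the neighbourhood under consideration.

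\begin{statement}\label{angles}
Near a generic $u\in M_k$ there is an analytic chart $(c,I,\theta)$ with values in $\R\times\ell^\infty_{2k+1}\times\ell^\infty$, such that $\theta(u)=0$, $R_n=\partial/\partial\theta_n$, and for $X,Y\in S_\lambda\cap M_k$
\begin{equation}\label{omegaTheta}
\omega_\lambda(X,Y)=\sum_n\left(\dd\theta_n(X)\,m_n\!\left(\frac{\dd\Delta(Y)}{\mu-\lambda}\right)-\dd\theta_n(Y)\,m_n\!\left(\frac{\dd\Delta(X)}{\mu-\lambda}\right)\right).
\end{equation}
\end{statement}
\begin{proof}
Since $|z_n(u)|$ is comparable to $n^{-k-1/2}$, Proposition \ref{birk} shows that $c$, $I$ and $\theta_n=\arg(z_n/z_n(u))$ form a chart. We now correct the angles.

The reflection $\iota\colon w(x)\mapsto w(-x)$ preserves $\Delta$ and changes the signs of $R_n$ and $\omega_\lambda$. This is clear from (\ref{pair}) for smooth data, and it follows by continuity in general. Choose $\tau\in\Torus$ with $\tau\iota u=u$, and put $J=\tau\iota$. Then $J$ preserves $c$ and $I$ and changes the sign of every $R_n$. By Proposition \ref{torus}, it also changes the sign of $\omega_\lambda$. So
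$$
J(c,I,\theta)=(c,I,\beta(c,I)-\theta),
$$
where $\beta$ is analytic and vanishes at $u$. Replace $\theta$ by $\theta-\beta/2$. Then $J$ fixes the section $\theta=0$ pointwise, so $\omega_\lambda$ vanishes on the vectors of $S_\lambda$ tangent to this section. By Proposition \ref{torus}, the same is true for every section $\theta=\mathrm{const}$.

Any $X\in S_\lambda\cap M_k$ is the sum of such a vector and the series $\sum\dd\theta_n(X)R_n$. This series converges in $H^{-1}$, where $\omega_\lambda$ is continuous. Now (\ref{omegaTheta}) follows from (\ref{ham}) and $\dd\Delta(R_n)=0$.
\end{proof}

Formula (\ref{abel}) reads $\varphi=T(\Delta)^t\theta$. By Proposition \ref{actions}, $T^t$ is invertible on $\ell^\infty$, and $\varphi$ is an analytic map to $\ell^\infty$.

\begin{statement}\label{constant}
Near a generic $u\in M_k$, the hyperplane $S_\lambda\cap M_k$ and the form $\omega_\lambda$ are given by
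\begin{equation}\label{constForm}
\dd c=\sum_j\frac{\pi j\,\dd q_j}{\nu_j-\lambda},\qquad \omega_\lambda=\sum_j\frac{\dd\varphi_j\wedge\dd q_j}{\nu_j-\lambda}.
\end{equation}
\end{statement}
\begin{proof}
By Proposition \ref{disc}, the first equation is $\dd\Delta(\lambda)=0$. To obtain the second, fix $g\in B_1$. Then
$$
\sum_j\varphi_j\,e_j(g)=\sum_n\theta_n\,m_n(g).
$$
Since $m_n(g)=O(n^{-3})$ uniformly on a complex neighbourhood, we may differentiate term by term along $X$. After that, substitute $g=\dd\Delta(Y)/(\mu-\lambda)$, for which $e_j(g)=\dd q_j(Y)/(\nu_j-\lambda)$. We get
$$
\sum_j\frac{\dd\varphi_j(X)\,\dd q_j(Y)}{\nu_j-\lambda}=\sum_n\dd\theta_n(X)\,m_n\!\left(\frac{\dd\Delta(Y)}{\mu-\lambda}\right)+\sum_n\frac{\theta_n}{\pi i}\oint_{C_n}\frac{\Delta\,\dd\Delta(X)\,\dd\Delta(Y)}{(\mu-\lambda)(4-\Delta^2)^{3/2}}\,\dd\mu .
$$
The last sum is symmetric in $X$ and $Y$. It disappears under alternation, and (\ref{omegaTheta}) becomes (\ref{constForm}).
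\end{proof}

Now let $k=0$. By Proposition \ref{actions}, the map $(c,I,\theta)\mapsto(\Delta,\varphi)$ is a local diffeomorphism. So $(c,q,\varphi)$ is a chart. In this chart the data (\ref{constForm}) are constant, and by Proposition \ref{dirac} the pencil is flat.

It remains to identify the constant operators. The operator $\PP-\lambda\QQ$ defined by (\ref{normal}) sends a covector $\xi$ from the stated domain to the vector $X$ with
$$
X^{\varphi_j}=(\nu_j-\lambda)\xi_j+\pi j\xi_0,\qquad X^{q_j}=-(\nu_j-\lambda)\eta_j,\qquad X^c=-\sum_j\pi j\eta_j .
$$
Its image is the hyperplane (\ref{constForm}), and its kernel is spanned by $\dd\Delta(\lambda)$. For $Y$ in this hyperplane,
$$
\xi(Y)=\sum_j\frac{X^{\varphi_j}Y^{q_j}-X^{q_j}Y^{\varphi_j}}{\nu_j-\lambda}=\omega_\lambda(X,Y).
$$
So this operator has the graph described in the proof of Proposition \ref{dirac}, and it coincides with $\PP_\lambda$. \qed

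\section{Proof of Theorem \ref{classThm}}\label{proof2}
We begin with a restriction on linear isomorphisms. It holds in any phase space.

\begin{statement}\label{linear}
Let $A$ be an isomorphism of the tangent pencils at $u$ and $v$. Then the closed gaps of $u$ and $v$ form the same subset of $\R$, and
$$
\dd\Delta_v(\mu)\circ A=\alpha\,\dd\Delta_u(\mu)\quad\text{for all }\mu,
$$
where $\alpha\neq0$ does not depend on $\mu$.
\end{statement}
\begin{proof}
The operator $A^*$ maps $\operatorname{Ker}\PP_\mu(v)$ onto $\operatorname{Ker}\PP_\mu(u)$. By Proposition \ref{kernel}, the closed gaps coincide, and $A^*\nabla\Delta_v(\mu)=\alpha(\mu)\nabla\Delta_u(\mu)$ away from them. At a closed gap both gradients have simple zeros. So $\alpha$ is entire and has no zeros. Pairing with the constant function $1$ gives
$$
\alpha(\mu)=-\langle\nabla\Delta_v(\mu),A1\rangle/\dot\Delta_u(\mu).
$$
Hence $\alpha$ has order at most $1/2$. By Hadamard's theorem, it is constant.
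\end{proof}

Next we relate the conservation laws to the spaces $B_k$.

\begin{statement}\label{difference}
Let $u,v\in M_k$ and $b=\Delta_v-\Delta_u$.
\begin{enumerate}
\item If $H_j(u)=H_j(v)$ for all $j<k$, then $b\in B_k$.
\item Otherwise, let $j<k$ be the first index for which $\delta=H_j(v)-H_j(u)\ne0$. Then, uniformly on $G_n(v)$,
$$
\dot b=(-1)^n\nu_n^{-j-1}(\delta+o(1)).
$$
\end{enumerate}
\end{statement}
\begin{proof}
For $k=0$ this is Proposition \ref{disc}. Let $k\ge1$, so that $u\in L^2$. The Marchenko--Ostrovskii representation of the quasimomentum \cite{MO} states that, outside the gaps, $\Delta_u=2\cos p_u$, where
$$
p_u(\mu)=\sqrt{\mu-\lambda_0}\left(1+\int\frac{\dd\rho(t)}{t-\mu}\right),\qquad
\dd\rho=\frac{\operatorname{arccosh}|\Delta_u(t)/2|}{\pi\sqrt{t-\lambda_0}}\,\dd t\quad\text{on }\bigcup_nG_n .
$$
By Proposition \ref{birk}, $\rho(G_n)=O(I_n/n)=O(n^{-2k-2})$. Choose $R$ so that, for both potentials, every $G_n$ lies within $R/2$ of $\nu_n$. Substitute
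$$
\frac1{t-\mu}=-\sum_{i<k}\frac{t^i}{\mu^{i+1}}+\frac{t^k}{\mu^k(t-\mu)} .
$$
On $\Omega_R$, the last term contributes at most
$$
\frac{C}{|\mu|^{k}}\sum_{n\ge1}\frac1{\nu_n|\nu_n-\mu|}\le \frac{C}{|\mu|^{k+1}}\sum_{n\ge1}\left(\frac1{\nu_n}+\frac1{|\nu_n-\mu|}\right)=O(|\mu|^{-k-1}).
$$
So, as $\mu\to\infty$ in $\Omega_R$,
\begin{equation}\label{quasi}
p_u=\sqrt\mu-\sum_{j<k}H_j(u)\,\mu^{-j-1/2}+O(|\mu|^{-k-1/2}).
\end{equation}
On the negative axis this is (\ref{integrals}), which identifies the coefficients. Now use
$$
b=-4\sin\frac{p_u+p_v}2\,\sin\frac{p_v-p_u}2 .
$$
On $\Omega_R$ we have $|\sin\sqrt\mu|\ge C^{-1}|\mu|^{-1/2}$, so the first sine is $O(|\sin\sqrt\mu|)$. If the integrals agree, then the second sine is $O(|\mu|^{-k-1/2})$. Thus $\mu^kb/\chi$ is bounded on $\Omega_R$, and $b\in B_k$.

In the second case, put $\bar c=(c(u)+c(v))/2$ and $\mu=\nu_n+y$ with $|y|=R$. By (\ref{quasi}),
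$$
\frac{p_u+p_v}2=\pi n+\frac{y-\bar c}{2\pi n}+O(n^{-3}),\qquad p_v-p_u=-(\pi n)^{-2j-1}(\delta+o(1)).
$$
Hence $(-1)^n\nu_n^{j+1}\,b(\nu_n+y)\to\delta\,(y-\bar c)$ uniformly on $|y|=R$. By Cauchy's formula, the derivatives converge uniformly on $|y|\le R/2$.
\end{proof}

The implication $1\Rightarrow2$ is trivial. Let us prove $2\Rightarrow3$. Let $A$ be an isomorphism of the tangent pencils, and put $X=A1\in M_k$. By Proposition \ref{linear},
$$
\dd\Delta_v(X)=-\alpha\dot\Delta_u=\alpha(\dot b-\dot\Delta_v).
$$
Since $m_n(\dot\Delta_v)=0$, at the point $v$ we have $\dd I_n(X)=\alpha\,m_n(\dot b)$. Suppose that condition 3 fails, and let $j<k$ be as in Proposition \ref{difference}. The measure $(-1)^nm_n$ is positive, and its mass is asymptotic to $2\pi n$. Therefore
$$
\dd I_n(X)=2\pi n\,\alpha\,\nu_n^{-j-1}(\delta+o(1)).
$$
On the other hand, $\dd I_n(X)=\operatorname{Re}(\bar z_n\,\dd z_n(X))=O(n^{-2k-1})$ by Proposition \ref{birk}. This contradicts $j<k$.

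It remains to prove $3\Rightarrow1$. By Proposition \ref{difference}, $b\in B_k$. We show that the map
$$
(\Delta,\varphi)\mapsto(\Delta+b,\varphi)
$$
comes from a local diffeomorphism of $M_k$.

Let $V_k=\R\times\ell^\infty_{2k+1}$, and let $\II_u,\II_v$ be the charts of Proposition \ref{actions} near $\Delta_u$ and $\Delta_v$. The map
$$
F(y)=\II_v\left(\II_u^{-1}(y)+b\right)
$$
is a real local biholomorphism of the complexification of $V_0$. It sends $(c,I)(u)$ to $(c,I)(v)$.

Take the ball $\mathcal K$ of Section \ref{proof1} so large that it contains neighbourhoods of both discriminants. For large $n$, the $n$th components of $\II_u$ and $\II_v$ are restrictions of the same function $I_n$ on $\mathcal K$. Since $b\in B_k$, we have $b=O(n^{-2k-2})$ on $C_n$. By (\ref{mest}),
$$
I_n(\Delta+b)-I_n(\Delta)=\int_0^1m_n(b)\big|_{\Delta+tb}\,\dd t=O(n^{-2k-1}),
$$
uniformly for complex $\Delta$ near $\Delta_u$. So $F-\mathrm{id}$ is bounded, and hence holomorphic, with values in the complexification of $V_k$. The same holds for $F^{-1}-\mathrm{id}$. Therefore $F$ restricts to a local analytic diffeomorphism of $V_k$.

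In the charts of Proposition \ref{angles} near $u$ and $v$, define
$$
\Psi(y,\theta)=\left(F(y),\ \big(T(\Delta+b)^t\big)^{-1}\,T(\Delta)^t\,\theta\right),\qquad y=(c,I),\quad\Delta=\II_u^{-1}(y).
$$
This is a local analytic diffeomorphism of $M_k$ with $\Psi(u)=v$. It adds $b$ to $\Delta$ and preserves $\varphi$. So it preserves $\dd c$, $\dd q_j$ and $\dd\varphi_j$. By Propositions \ref{constant} and \ref{dirac}, it is an isomorphism of pencils. \qed

\section{Proof of Theorem \ref{rigThm}}\label{proof3}
Isospectral potentials lie on one orbit of $\Torus$. So their germs are isomorphic by Proposition \ref{torus}.

Conversely, let $\Psi$ be an isomorphism defined near $u$, with $\Psi(u)=v$. Non-constant potentials with a closed gap accumulate at $u$ in the topology of $E$. Indeed, for $E=H^k$ one can set $z_n=0$ for a single large $n$. For a non-generic $u\in M_k$, one does the same for an $n$ such that $n^{k+1/2}|z_n|$ is small. If the result is constant, one perturbs another coordinate. By continuity, it is enough to prove that $\Delta_{\Psi(w)}=\Delta_w$ for every non-constant $w$ in the domain of $\Psi$ having a closed gap $\mu_*$.

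By Proposition \ref{linear},
\begin{equation}\label{prop}
\dd(\Delta(\mu)\circ\Psi)=\alpha\,\dd\Delta(\mu),
\end{equation}
where $\alpha$ is a function of the potential which does not depend on $\mu$. We claim that $\alpha$ is constant on the line $w+t$ for small $t$.

Take two distinct numbers $\lambda',\lambda''<\lambda_0(w)$. The differentials of $\Delta(\lambda')$ and $\Delta(\lambda'')$ at $w$ are independent. Otherwise a non-zero function $f$ would lie in the kernels of both $\PP_{\lambda'}$ and $\PP_{\lambda''}$, so $f$ would be constant. By (\ref{miura}), $r$ would then be constant, and so would $w$.

Choose a finite-dimensional affine subspace of $E$ which contains the line $w+t$ and on which these differentials remain independent at $w$. On this subspace, use local coordinates beginning with $\Delta(\lambda')$ and $\Delta(\lambda'')$. Equation (\ref{prop}) for $\mu=\lambda'$ shows that $\alpha$ depends only on the first coordinate. For $\mu=\lambda''$ it shows that $\alpha$ depends only on the second. This proves the claim.

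Integrating (\ref{prop}) along the line, we obtain
$$
\Delta_{\Psi(w+t)}(\mu)=\alpha\,\Delta_w(\mu-t)+b(\mu),\qquad b=\Delta_{\Psi(w)}-\alpha\Delta_w .
$$
The point $\mu_*+t$ is a closed gap of $w+t$. By Proposition \ref{linear}, it is a closed gap of $\Psi(w+t)$. Hence
$$
b(\mu_*+t)=\pm2-\alpha\,\Delta_w(\mu_*)
$$
for all small $t$, and the entire function $b$ is constant. Finally, $b-2(1-\alpha)\cos\sqrt\mu\to0$ as $\mu\to+\infty$. So $\alpha=1$ and $b=0$, which means that $\Delta_{\Psi(w)}=\Delta_w$. \qed

\begin{thebibliography}{99}
\bibitem{Magri} F.~Magri. A simple model of the integrable Hamiltonian equation. \textit{J. Math. Phys.} 19 (1978), 1156--1162.
\bibitem{GD} I.~Gelfand, I.~Dorfman. Hamiltonian operators and algebraic structures related to them. \textit{Funct. Anal. Appl.} 13 (1979), 248--262.
\bibitem{GZ91} I.~Gelfand, I.~Zakharevich. Webs, Veronese curves, and bihamiltonian systems. \textit{J. Funct. Anal.} 99 (1991), 150--178.
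\bibitem{Tur99} F.-J.~Turiel. $C^\infty$-\'equivalence entre tissus de Veronese et structures bihamiltoniennes. \textit{C. R. Acad. Sci. Paris S\'er. I} 328 (1999).
\bibitem{Iz13} A.~Izosimov. Curvature of Poisson pencils in dimension three. \textit{Differential Geom. Appl.} 31 (2013); arXiv:1212.3298.
\bibitem{Iz16} A.~Izosimov. Flat bi-Hamiltonian structures and invariant densities. \textit{Lett. Math. Phys.} 106 (2016); arXiv:1302.2931.
\bibitem{Tur15} F.-J.~Turiel. Flatness of generic Poisson pairs in odd dimension. Preprint, 2015.
\bibitem{GZ00} I.~Gelfand, I.~Zakharevich. Webs, Lenard schemes, and the local geometry of bihamiltonian Toda and Lax structures. \textit{Selecta Math.} 6 (2000), 131--183; arXiv:math/9903080.
\bibitem{Zakh} I.~Zakharevich. Kronecker webs, bihamiltonian structures, and the method of argument translation. \textit{Transform. Groups} 6 (2001), 267--300.
\bibitem{GZ89} I.~Gelfand, I.~Zakharevich. Spectral theory of a pencil of skew-symmetric differential operators of third order on $S^1$. \textit{Funct. Anal. Appl.} 23 (1989), 85--93.
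\bibitem{GZ94} I.~Gelfand, I.~Zakharevich. The spectral theory for a pencil of skewsymmetrical differential operators of the third order. \textit{Comm. Pure Appl. Math.} 47 (1994), 1031--1041.
\bibitem{KP} T.~Kappeler, J.~P\"oschel. \textit{KdV \& KAM}. Springer, 2003.
\bibitem{KMT} T.~Kappeler, C.~M\"ohr, P.~Topalov. Birkhoff coordinates for KdV on phase spaces of distributions. \textit{Selecta Math.} 11 (2005), 37--98.
\bibitem{KMak} T.~Kappeler, M.~Makarov. On action-angle variables for the second Poisson bracket of KdV. \textit{Comm. Math. Phys.} 214 (2000), 651--677.
\bibitem{FM} H.~Flaschka, D.~McLaughlin. Canonically conjugate variables for the Korteweg--de Vries equation and the Toda lattice with periodic boundary conditions. \textit{Progr. Theoret. Phys.} 55 (1976), 438--456.
\bibitem{VN} A.~Veselov, S.~Novikov. On Poisson brackets compatible with algebraic geometry and Korteweg--de Vries dynamics on the set of finite-zone potentials. \textit{Dokl. Akad. Nauk SSSR} 266 (1982), 533--537.
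\bibitem{MT} H.~McKean, E.~Trubowitz. Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points. \textit{Comm. Pure Appl. Math.} 29 (1976), 143--226.
\bibitem{Kor} E.~Korotyaev. Characterization of the spectrum of Schr\"odinger operators with periodic distributions. \textit{Int. Math. Res. Not.} (2003), 2019--2031.
\bibitem{KST} T.~Kappeler, B.~Schaad, P.~Topalov. Qualitative features of periodic solutions of KdV. \textit{Comm. Partial Differential Equations} 38 (2013); arXiv:1110.0455.
\bibitem{KM} T.~Kappeler, J.~Molnar. On the wellposedness of the KdV equation on the space of pseudomeasures. \textit{Selecta Math.} 24 (2018); arXiv:1610.00278.
\bibitem{KT} T.~Kappeler, P.~Topalov. Riccati map on $L^2_0(\mathbb T)$ and its applications. \textit{J. Math. Anal. Appl.} 309 (2005), 544--566.
\bibitem{MW} W.~Magnus, S.~Winkler. \textit{Hill's Equation}. Interscience, 1966.
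\bibitem{Simon} B.~Simon. \textit{Trace Ideals and Their Applications}, 2nd ed. AMS, 2005.
\bibitem{MO} V.~Marchenko, I.~Ostrovskii. A characterization of the spectrum of Hill's operator. \textit{Math. USSR Sb.} 26 (1975), 493--554.
\end{thebibliography}

\end{document}
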